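\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Mock modularity and generalized odd Durfee symbols]{A classification of the mock modular generating functions for generalized odd Durfee symbols}
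\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alfes, Bringmann, and Lovejoy proved that the generating function $N^o(a,b;z;q)$ for generalized odd Durfee symbols is mock modular for five pairs $(a,b)$. We determine all specializations of $a$, $b$, and $z$ at torsion points for which it is mock modular up to rational functions. In every other case we show that it lies outside the field generated by rational functions, mock modular forms, and their derivatives.
\end{abstract}

\maketitle

\section{Introduction}
Generating functions from the theory of partitions are a rich source of mock modular forms. Such a function typically carries free parameters, and modularity is proved for a few well-chosen values of them. Whether there are other values is usually left open. Here we settle this question for the series
\begin{equation}\label{fund}
N^o(a,b;z;q):=\sum_{n\ge0}\frac{(-q/a,-q/b;q^2)_n(ab)^nq^{2n+1}}{(zq,q/z;q^2)_{n+1}},
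\end{equation}
which Alfes, Bringmann, and Lovejoy \cite{ABL} introduced in order to count a generalization of Andrews' odd Durfee symbols \cite{An}. As usual,
\[
(a_1,\dots,a_j;q)_n:=\prod_{k=0}^{n-1}(1-a_1q^k)\cdots(1-a_jq^k).
\]

By a \emph{mock modular form} we mean the holomorphic part of a harmonic weak Maass form with at most linear exponential growth at the cusps. We allow any weight in $\frac12\Z$, any subgroup of finite index in $\SL_2(\Z)$, and any multiplier of finite order. Thus weakly holomorphic modular forms and the Eisenstein series $E_2$ are included. Linear combinations of derivatives of mock modular forms are called \emph{quasimock modular forms}.

The main theorem of \cite{ABL} states that \eqref{fund} is essentially a mock modular form of weight $1/2$ or $3/2$ when $z$ is a root of unity and
\begin{equation}\label{five}
(a,b)\in\{(0,0),\ (0,1/q),\ (0,-1),\ (1,-1),\ (1,1/q)\}.
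\end{equation}
It is also shown there that $ab=1$ leads to a quotient of theta functions. The first two pairs give the universal mock theta functions $g_3$ and $g_2$, which Kang \cite{Ka} treated at torsion points. Related series appear in \cite{BLO,BOR}. Later work of Wang \cite{Wa} and Mao \cite{Ma} gives finer information for the pair $(0,0)$. All of these results establish modularity for particular parameters, and we know of no earlier converse.

Let $\cT$ be the set of all $\zeta q^c$ with $\zeta$ a root of unity and $c\in\Q$. Let $K$ be the field of rational functions in fractional powers of $q$, and let $\cL$ be the field generated by $K$ and all quasimock modular forms. In particular, $\cL$ contains all sums of products of modular and mock modular forms. When $|abq^2|\ge1$ we define \eqref{fund} by the analytic continuation \eqref{W2} below. Our main result is the following.

\begin{theorem}\label{main}
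Let $a,b\in\cT\cup\{0\}$ and $z\in\cT$ avoid the poles of \eqref{fund}, that is, let $z\notin q^{2\Z+1}$ and $ab\notin\{q^{-2},q^{-4},\dots\}$. Then the following are equivalent.
\begin{enumerate}
\item We have $N^o(a,b;z;q)\in\cL$.
\item We have $N^o(a,b;z;q)=R_1f+R_2$ with $R_1,R_2\in K$ and $f$ a mock modular form.
\item At least one of the following holds:
\begin{enumerate}
\item[(T)] $a$ or $b$ equals $-q^{2j+1}$ or $-z^{\pm1}q^{-2j-2}$ for some integer $j\ge0$;
\item[(P)] $ab\in q^{2\Z}$;
\item[(M)] both $a$ and $b$ lie in $\{0\}\cup q^{\Z}\cup(-q^{2\Z})$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\noindent In case (T) the function lies in $K$. Apart from this trivial case the answer does not depend on $z$, and there are no sporadic examples.

In Section 2 we collect some $q$-series identities, and in Section 3 we combine them with \cite{ABL} to show that (3) implies (2). The main work is to show that (1) implies (3). In Section 4 we prove a transformation law under $\tau\mapsto-1/\tau$ whose coefficients continue across the positive real axis. In Section 5 we show that, for a non-trivial element of $\cL$, they must also continue across the negative real axis. In Section 6 we determine when this can happen.

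\begin{remark}
\emph{Transformation laws with this kind of continuation underlie Zagier's holomorphic quantum modular forms. Garoufalidis and Wheeler \cite{GW} established them for the generalized $q$-hypergeometric equation by means of Faddeev's quantum dilogarithm. Proposition \ref{law} is a law of their type, which we prove directly because we need its poles. We also borrow two familiar tools: radial asymptotics, as used for Nahm sums \cite{Za}, and the distribution relations from the theory of modular units \cite{KL}.}
\end{remark}

In Section 7 we ask when the factor $R_1$ can be taken to be a power of $q$, as it is in \cite{ABL}. Up to the symmetries
\begin{equation}\label{sym}
N^o(a,b;z;q)=N^o(b,a;z;q)=-N^o(-a,-b;-z;-q),
\end{equation}
the list \eqref{five} turns out to miss exactly one case.

\begin{theorem}\label{strict}
Let $a,b\in\cT\cup\{0\}$ with $|abq^2|<1$, let $z$ be a root of unity, and suppose that neither {\rm(T)} nor {\rm(P)} holds. Then $q^cN^o(a,b;z;q)+R$ is a mock modular form for some $c\in\Q$ and $R\in K$ if and only if either $a,b\in\{0,\pm1,1/q\}$, or $\{a,b\}=\{0,q^{-3}\}$ and $z=\pm i$.
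\end{theorem}

Finally we treat the generating functions for the symmetrized odd rank moments, which are given by
\begin{equation}\label{mom}
N^o(a,b;z;q)=\sum_{k\ge0}\mathcal N^o_{2k}(a,b;q)\,(z+z^{-1}-2)^k.
\end{equation}

\begin{corollary}\label{moments}
Let $a,b$ be as in Theorem \ref{main}. The series $\mathcal N^o_{2k}(a,b;q)$ lie in $\cL$ for all $k\ge0$ if and only if {\rm(P)} or {\rm(M)} holds or one of $a,b$ lies in $\{-q,-q^3,-q^5,\dots\}$. In these cases they are $K$-linear combinations of quasimock modular forms.
\end{corollary}

\section{Some $q$-series identities}
We write $e(x):=e^{2\pi ix}$ and $Q:=q^2=e(\tau)$ with $\tau\in\HH$. (Rescaling $\tau$ by $2$ does not affect mock modularity.) From now on the base is $Q$ unless it is displayed, and $\theta(x):=(x,Q/x)_\infty$. We have $N^o(a,b;z;q)=qF(-aq,-bq,zq)$, where
\begin{equation}\label{Fdef}
F(A,B,w):=\sum_{n\ge0}\frac{(Q/A,Q/B)_n(AB)^n}{(w,Q/w)_{n+1}}.
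\end{equation}
This function is invariant under $A\leftrightarrow B$ and $w\mapsto Q/w$.

We use the limiting case of the Watson--Whipple transformation \cite[(III.18)]{GR}, with $(a,b,c,d,e)$ equal to $(Q,w,Q/w,Q/A,Q/B)$ and to $(QA,QA/w,Aw,Q/B,Q)$. This gives
\begin{align}
F&=\frac{(QA,QB)_\infty}{(Q,AB)_\infty}\sum_{n\ge0}\frac{(-1)^n(1-Q^{2n+1})Q^{n(n+1)/2}}{(1-wQ^n)(1-Q^{n+1}/w)}\,g_n(A)g_n(B),\label{W1}\\
F&=\sum_{n\ge0}\frac{(QA/w,Aw,Q/B)_n}{(w,Q/w,AB)_{n+1}}(1-AQ^{2n+1})(-B)^nQ^{n(n+1)/2},\label{W2}
\end{align}
where
\[
g_n(x):=\prod_{j=1}^n\frac{Q^j-x}{1-xQ^j}.
\]
The first identity is in \cite{ABL}. The second continues $F$ meromorphically, with at most simple poles along $w\in Q^\Z$ and $AB\in Q^{-\N_0}$.

\begin{lemma}
We have
\begin{align}
(1-Aw)(1-QA/w)F(QA,B,w)-(1-A)(1-AB)F(A,B,w)&=A,\label{recA}\\
(1-Aw)(1-Bw)F(A,B,Qw)+w(w-A)(w-B)F(A,B,w)&=-w(1+w).\label{recw}
\end{align}
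\end{lemma}

\begin{proof}
Take $|AB|<1$ and insert \eqref{Fdef}. The $n$th term on the left is $T_n-T_{n+1}$, where respectively
\[
T_n=A\,\frac{(1/A,Q/B)_n(AB)^n}{(w,Q/w)_n},\qquad T_n=-w(1-w^2)\frac{(Q/A,Q/B)_n(AB)^n}{(w)_{n+1}(Q/w)_n}.\qedhere
\]
\end{proof}

Next define $H:=P\Theta$, where
\[
P:=\frac{(Q/A,Aw,QA/w,Q/B,Bw,QB/w)_\infty}{(AB)_\infty},\qquad
\Theta:=\frac{(Q)_\infty\,\theta(1/A)}{\theta(B)\theta(w)\theta(Aw)\theta(w/A)}.
\]
Here $A\ne0$. We allow $B=0$, with the convention that the factors containing $B$ are then omitted and that all substitutions leave $B=0$ unchanged. The function $\Theta$ is invariant under each of $A\mapsto Q/A$, $B\mapsto Q/B$, and $w\mapsto Q/w$. Moreover,
\begin{equation}\label{Thetasym}
\frac{\Theta(1/A,B,w)}{\Theta(A,B,w)}=-A,\qquad\frac{\Theta(A,1/B,w)}{\Theta(A,B,w)}=-B,\qquad\frac{\Theta(A,B,1/w)}{\Theta(A,B,w)}=-w^3.
\end{equation}
It follows that $H$ satisfies \eqref{recA}, its analogue for $B$, and \eqref{recw}, with the right-hand sides replaced by $0$.

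\begin{lemma}\label{FH}
The function $F-H$ has no pole along any of the hypersurfaces $w=Q^n$ and $AB=Q^n$ with $n\in\Z$. On $AB=Q$ we have
\begin{equation}\label{ABQ}
F-H=-\frac1\Delta,\qquad H=\frac{\theta(A)}{\Delta\,\theta(w)},\qquad\text{where }\Delta:=w(1-A/w)(1-B/w).
\end{equation}
\end{lemma}

\begin{proof}
As $w\to1$, both $(1-w)F$ and $(1-w)H$ tend to $(QA,QB)_\infty/(Q,AB)_\infty$, by \eqref{W1}. As $AB\to1$, both $(1-AB)F$ and $(1-AB)H$ tend to $(Q/A,Q/B)_\infty/\theta(w)$, by Abel's theorem applied to \eqref{Fdef}. Since $F-H$ satisfies \eqref{recA} and \eqref{recw}, the first claim follows for all $n$. Taking $AB=1$ in \eqref{recA} for $F-H$ gives the first identity in \eqref{ABQ}, and the second is immediate. (Together they recover \cite[Theorem 1.1]{ABL}.)
\end{proof}

By a \emph{triple} we mean $p=(A,B,w)$ with $A,w\in\cT$, $B\in\cT\cup\{0\}$, $w\notin Q^\Z$, and $AB\notin Q^{-\N_0}$. We write $F_p$ and $P_p$ for the resulting functions of $\tau$. The triple is \emph{regular} if $P_p\neq0$, which says precisely that (T) fails. We identify $\cT/Q^\Z$ with $E:=(\Q/\Z)^2$ by $e(r\tau+s)\mapsto(r,s)$. The \emph{class} of $p$ is its image $\bar p=(\bar A,\bar B,\bar w)$, where $\bar B$ is absent if $B=0$. The group $\SL_2(\Z)$ acts on classes.

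\begin{lemma}\label{contig}
A class contains a regular triple unless $\bar A=\bar B=0$, in which case it contains none. If $p=(A,B,w)$ and $p_1=(Q^iA,Q^jB,Q^kw)$ are regular, then $F_{p_1}-hF_p\in K$, where $h\in K^\times$ is the value at $p$ of the rational function $H(Q^iA,Q^jB,Q^kw)/H(A,B,w)$.
\end{lemma}

\begin{proof}
If $A\in Q^\Z$, then regularity requires $A\in Q^{-\N_0}$. This rules out $\bar A=\bar B=0$, and otherwise it is the only condition on $A$. If $A\notin Q^\Z$, then regularity only imposes lower bounds on the exponent of $A$. The same holds for $B$, so regular triples exist.

Any two regular triples in a class are joined by a chain of regular triples in which each step multiplies one entry by $Q^{\pm1}$. Indeed, we may first raise the exponents of those of $A,B$ that are not in $Q^\Z$, and then move $w$. At each step both coefficients in \eqref{recA} or \eqref{recw} are nonzero.
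\end{proof}

\section{Modular forms and mock modular forms}
In this section we prove that (3) implies (2) in Theorem \ref{main}. That (2) implies (1) is clear.

We first recall what we need from \cite[Section 4]{ABL}. For the five pairs in \eqref{five}, let $r(z)$ be $1$, $1$, $1-z$, $1-z^2$, and $1+z$, respectively. Up to a monomial factor and an added Laurent polynomial, $r(z)N^o(a,b;z;q)$ is expressed there through Zwegers' $\mu$-function and theta quotients. This expression becomes a Jacobi form of weight $1/2$ after the addition of Zwegers' $R$-functions, which have no poles. By the transformation laws in \cite[Theorem 1.11]{Zw}, the elliptic variable may be translated by any torsion point. Hence:

\smallskip
\noindent$(*)$ \emph{For each $z_0\in\cT\setminus q^{2\Z+1}$ there is $c\in\Q$ such that the value and the first $z$-derivative of $z^cr(z)N^o(a,b;z;q)$ at $z_0$ are mock modular forms of weights $1/2$ and $3/2$, up to a power of $q$ and an added element of $K$.}
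\smallskip

By \eqref{sym}, this covers $A=B=0$ and all pairs of distinct $A,B\in\{0,-1,\pm q\}$.

\begin{proof}[Proof that (3) implies (2)]
If (T) holds, then the series \eqref{W2} terminates, possibly after interchanging $A$ and $B$. The case $A=B=0$ is contained in $(*)$. So let $p$ be regular.

Suppose that (P) holds, say $AB=Q^j$ with $j\ge1$. By \eqref{ABQ} and \eqref{recA},
\[
F=H+r_2(w),\qquad H=r_1(w)\,\theta(A)/\theta(w),\qquad r_1,r_2\in K(w).
\]
Since $P_p\ne0$, the order $\nu\le2$ of the pole of $r_1$ at $p$ equals the order of vanishing of $\theta(Aw)\theta(w/A)$. Thus $F_p$ is a $K$-linear combination of $1$ and the functions $\delta_w^k(\theta(A)/\theta(w))$ with $k\le\nu$, where $\delta_w:=w\frac{d}{dw}$.

If $\nu=0$, we note that $\theta(A)/\theta(w)$ is a modular function up to a power of $q$. If $\nu\ge1$, then $\theta(A)/\theta(w)\in K$, and $\delta_w\log\theta(w)$ is a constant plus an Eisenstein series of weight $1$. If $\nu=2$, then $2\bar w=0$ and this Eisenstein series vanishes, while $\delta_w^2\log\theta(w)$ is a linear combination of $E_2$ and a modular form of weight $2$. In each case (2) follows.

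Suppose that (M) holds and (P) fails. The class of $p$ contains a triple with distinct $A,B\in\{0,-1,\pm q\}$ and $w=\zeta Q^r$, $0\le r<1$. If this triple is regular, we apply $(*)$ and Lemma \ref{contig}. Otherwise we may assume that $A=w=-1$, and then $(-Q,B,-1)$ is regular. Equation \eqref{recA} gives $F(-1,B,-1)\in K$ and
\[
(1-Q)F(-Q,B,-1)=2(1+B)\,\frac{\partial}{\partial w}F(-1,B,w)\Big|_{w=-1},
\]
so $(*)$ and Lemma \ref{contig} apply again.
\end{proof}

\section{A transformation law}
Write $A=e(\alpha)$, $B=e(\beta)$, and $w=e(u)$. A tilde denotes the substitution
\[
(\alpha,\beta,u,\tau)\mapsto(\alpha/\tau,\beta/\tau,u/\tau,-1/\tau).
\]
Define $\Phi$ and $I$ by
\begin{equation}\label{PhiI}
\Phi:=H/\wt H,\qquad F=\Phi\wt F+I.
\end{equation}

We require Faddeev's quantum dilogarithm, in the normalization
\[
S(y):=\frac{(e(y);Q)_\infty}{(\wt Qe(y/\tau);\wt Q)_\infty}.
\]
The following facts are standard; see \cite[Appendix A]{AK}. The function $S$ continues meromorphically to $y\in\C$, $\tau\in\C\setminus(-\infty,0]$. Its divisor consists of simple zeros along $y\in-\Lambda^+$ and simple poles along $y\in1+\tau+\Lambda^+$, where $\Lambda^+:=\N_0+\N_0\tau$. If $\re y-\im y$ stays bounded, then
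\begin{equation}\label{Sasy}
S(y)\to1\quad(\im y\to\infty),\qquad S(y)=e^{-\pi iy^2/\tau+O(|y|)}\quad(\im y\to-\infty),
\end{equation}
locally uniformly in $|\arg\tau|<\pi/4$.

From the definitions,
\begin{equation}\label{Phi}
\Phi=\frac{\Theta}{\wt\Theta}\cdot\frac{1}{S(1+\alpha+\beta)}\prod_{\gamma=\alpha,\beta}S(\tau-\gamma)S(1+\gamma+u)S(\tau+\gamma-u).
\end{equation}
By the transformation laws of the eta and theta functions, $\Theta/\wt\Theta$ equals $\tau^{-1/2}e^{\pi i(3u^2+\alpha^2+\beta^2)/\tau+\lambda}$, where $\lambda$ is affine in $\alpha,\beta,u$ with coefficients in $\C[\tau,1/\tau]$. So $\Phi$ continues to $\tau\notin(-\infty,0]$, with simple poles along the hyperplanes
\begin{equation}\label{poles}
-\gamma\in1+\Lambda^+,\quad\gamma+u\in\tau+\Lambda^+,\quad\gamma-u\in1+\Lambda^+,\quad-\alpha-\beta\in1+\Lambda^+,
\end{equation}
where $\gamma=\alpha,\beta$. It vanishes along $u-\gamma\in\tau+\Lambda^+$ and along $\alpha+\beta\in\tau+\Lambda^+$.

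\begin{proposition}\label{law}
The function $I$ continues meromorphically to all $\alpha,\beta,u\in\C$ and $-\pi/4<\arg\tau<\pi$. Its only possible poles are simple poles along the hyperplanes \eqref{poles}.
\end{proposition}

\begin{proof}
For $\tau\in\HH$, the poles of $F$ and $\wt F$ lie along $u\in\Z+\Z\tau$ and $\alpha+\beta\in\Z+\Z\tau$. Along these hyperplanes we use $I=(F-H)-\Phi(\wt F-\wt H)$ and Lemma \ref{FH}. This proves the assertion about poles for $\tau\in\HH$.

The shift $u\mapsto u-1$ fixes $F$ and $H$ and sends $\wt w$ to $\wt Q\wt w$. Hence \eqref{recw} gives
\begin{equation}\label{psi}
I(u)-I(u-1)=\psi(u):=\Phi(u)\,\frac{1+\wt w}{(\wt w-\wt A)(\wt w-\wt B)}.
\end{equation}
Assume that $|\arg\tau|<\pi/4$, and that $\alpha,\beta$ are generic with $\re\gamma-\im\gamma<-2$ for $\gamma=\alpha,\beta$. The poles $u=\gamma+n\tau$ of the last factor with $n\ge1$ are cancelled by zeros of $\Phi$. So all poles of $\psi$ lie in the sets $\pm(\gamma-\Lambda^+)$, and these miss the strip $|\re u-\im u|\le2$. In this strip \eqref{Sasy} and \eqref{Phi} give
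\[
\Phi(u)=e^{\kappa\pi iu^2/\tau+O(|u|)}\qquad(|u|\to\infty),
\]
where $\kappa=1$ if $B\neq0$ and $\kappa=2$ if $B=0$. Thus $\Phi$ and $\psi$ have Gaussian decay at both ends of the strip.

Now let also $\tau\in\HH$. By \eqref{W1} and dominated convergence, $F$ and $\wt F$ tend to $0$ at the ends of the strip, provided that $u$ keeps a fixed distance from $\Z+\Z\tau$. So does $I$. As $I$ is holomorphic in the strip, the maximum principle removes the proviso in any narrower strip. Let $L:=e^{\pi i/4}\R$, oriented upwards. For $u$ between $L-1$ and $L$, the residue theorem and \eqref{psi} give
\[
I(u)=\int_{L}\frac{I(v)\,dv}{e(v-u)-1}-\int_{L-1}\frac{I(v)\,dv}{e(v-u)-1}=\int_L\frac{\psi(v)\,dv}{e(v-u)-1},
\]
where the two middle integrals are truncated at a common height tending to infinity.

After the factors of \eqref{Phi} that do not involve $u$ are taken out, the last integral is holomorphic in all variables for $|\arg\tau|<\pi/4$. Equation \eqref{psi} extends this continuation to all $u$. By \eqref{recA}, the shifts $\alpha\mapsto\alpha-1$ and $\beta\mapsto\beta-1$ also change $I$ by $\Phi$ times a rational function of $\wt A,\wt B,\wt w,\wt Q$. So the continuation extends to all $\alpha$ and $\beta$.

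The integral shows that no hyperplane $\tau=\tau_0>0$ is polar. On any other local component of the polar divisor through a point with real $\tau$, the function $\tau$ is non-constant and hence open. Such a component meets the region $\tau\in\HH$, where the poles are already known.
\end{proof}

We now specialize. Let $\cM_+$ (resp.\ $\cM_-$) be the field of meromorphic functions on $\HH$ that continue meromorphically to a neighborhood of the positive (resp.\ negative) real axis. Let $\cP$ be the field of meromorphic functions on $\HH$ having a positive integer period. Put
\[
\cB:=\cM_+\cap\cM_-,\qquad\cC:=\cP\cap\cM_+=\cP\cap\cM_-,
\]
so that $K\subset\cC\subset\cB$. For a function of $\tau$ alone, $\wt f(\tau)=f(-1/\tau)$.

Let $p=(A,B,w)$ and $p'=(Q^i/A,Q^j/B,Q^k/w)$ be regular triples in opposite classes. We define $\rho(p,p')$ as the value at $p$ of the meromorphic function $H(A,B,w)/H(Q^i/A,Q^j/B,Q^k/w)$. It is $P_p/P_{p'}$ times a monomial determined by \eqref{Thetasym}. Let $\sigma(r,s):=(-s,r)$.

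\begin{corollary}\label{special}
Let $p$, $p_+$, $p_-$ be regular triples with $\bar p_\pm=\pm\sigma\bar p$. Then
\begin{equation}\label{twolaws}
F_p=\Phi_+\wt F_{p_+}+I_+=\Phi_-\wt F_{p_-}+I_-,
\end{equation}
where $\Phi_\pm\in\cM_\pm^\times$, $I_\pm\in\cM_\pm$, and $\Phi_-/\Phi_+=\wt\rho(p_+,p_-)$.
\end{corollary}

\begin{proof}
If $\alpha=r\tau+s$, then $\alpha/\tau=-s\wt\tau+r$. Changing $s$ by an integer does not change $A$, and likewise for $B$ and $w$. So we can choose $\alpha,\beta,u$ representing $p$ in such a way that their images represent $p_+$. By regularity, $F$, $\wt F$, and $\Phi^{\pm1}$ are holomorphic at these points for $\tau\in\HH$. The first equality now follows from Proposition \ref{law}.

Replacing each variable by minus its conjugate conjugates $F$ and $H$. It turns Proposition \ref{law} into the same statement for the substitution $(-\alpha/\tau,-\beta/\tau,-u/\tau,-1/\tau)$ and the negative axis. This gives the second equality. In $\Phi_-/\Phi_+$ the two numerators $H$ cancel.
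\end{proof}

Call the class of a regular triple $p$ \emph{continuable} if $F_p\in\cC$. Call it \emph{balanced} if, for a regular $p'$ in the opposite class,
\[
\rho(p,p')\in\cC\qquad\text{and}\qquad F_p-\rho(p,p')F_{p'}\in\cC.
\]
Both notions are unchanged by $A\leftrightarrow B$ and by $w\mapsto Q/w$.

\begin{lemma}\label{invariant}
Both properties are independent of the choice of $p$ and $p'$ and are invariant under $\SL_2(\Z)$.
\end{lemma}

\begin{proof}
Independence follows from Lemma \ref{contig}. The map $(r,s)\mapsto(r,r+s)$ is induced by $\tau\mapsto\tau+1$, so it remains to consider $\sigma$. For continuability, use the first equality in \eqref{twolaws}. For the other property, apply this equality to both $p$ and $p'$. With $\rho=\rho(p,p')$ and $\rho_+=\rho(p_+,p'_+)$ we obtain
\[
\rho=\frac{\Phi_+}{\Phi'_+}\,\wt\rho_+,\qquad F_p-\rho F_{p'}=\Phi_+\big(\wt F_{p_+}-\wt\rho_+\wt F_{p'_+}\big)+I_+-\rho I'_+.
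\]
The claim follows, since $\wt\cM_+=\cM_-$.
\end{proof}

\section{Continuation across the real line}
The goal of this section is to show that a regular triple with $F_p\in\cL$ and $AB\notin Q^\Z$ has a balanced class. We begin by showing that such a class is never continuable.

\begin{proposition}\label{noncont}
If $p$ is regular and $AB\notin Q^\Z$, then $F_p\notin\cC$.
\end{proposition}

\begin{proof}
By Lemma \ref{invariant} we may take $w=Q^d$, where $d=1/N$ and $N\geq2$.

\smallskip
\noindent(1) Suppose that $B=0$, or that one of $\bar A,\bar B$, say $\bar B$, is not in $\langle\bar w\rangle$. In the latter case, after applying $\tau\mapsto\tau+N$ if necessary, we may take $B=e(s')Q^{r'}$ with $0<s'<1$ and $r'>0$. Write $A=e(s)Q^r$ with $0\le s<1$. We put $Q=e^{-t}$ and show that $F_p$ is not meromorphic at $t=0$. By \eqref{W1},
\[
tF_p=\frac{(QA,QB)_\infty}{(Q,AB)_\infty}\,\Sigma,\qquad\Sigma:=\sum_{n\ge0}(-1)^nc_ng_n(A)g_n(B),
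\]
where
\[
c_n:=t\left(\frac1{1-Q^{n+d}}+\frac{Q^{n+1-d}}{1-Q^{n+1-d}}\right)Q^{n(n+1)/2}\ll\frac{e^{-tn^2/4}}{n+1}.
\]
The $c_n$ are positive and decrease with $n$, and $c_n\to\frac1{n+d}+\frac1{n+1-d}$ as $t\to0^+$. We also have $|g_n(B)|\le1$ and $|g_n(B)-g_{n-1}(B)|\ll nt$.

If $s\ne0$, take $r>0$. The same bounds then hold for $g_n(A)$. Pairing consecutive terms shows that the terms with $n\ge n_0$ contribute $O(1/n_0+\sqrt t)$ to $\Sigma$. Hence $\Sigma\to\pi/\sin\pi d$. Since
\[
t\log|(e(s)Q^r)_\infty|\to-\pi^2\left(s^2-s+\tfrac16\right),
\]
we see that $t\log|F_p|$ tends to $2\pi^2\min(ss',(1-s)(1-s'))$, or to $\pi^2s(1-s)$ if $B=0$. So $F_p$ grows exponentially.

If $s=0$, take $0\le r<1$. Then
\[
0<(-1)^ng_n(A)=\prod_{j=1}^n\frac{\sinh((j-r)t/2)}{\sinh((j+r)t/2)}\le\prod_{j=1}^n\frac{j-r}{j+r}\ll(n+1)^{-2r}.
\]
For $r>0$, dominated convergence shows that $\Sigma$ has a positive limit. The factor in front of $\Sigma$ has modulus $\asymp t^{-r}$, so $|F_p|\asymp t^{-1-r}$. For $r=0$ we have $g_n(B)=1+O(n^2t)$, so $\Sigma=\sum c_n+O(1)$ and $|F_p|\asymp t^{-1}\log(1/t)$. None of these rates of growth is that of a meromorphic function.

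\smallskip
\noindent(2) It remains to treat $A=Q^r$ and $B=Q^{r'}$ with $r,r'\in\{0,d,\dots,1-d\}$ and $r+r'\notin\Z$. Using $-1\in\SL_2(\Z)$ and the symmetries of $F$, we may assume that either $r=0<r'$, or $r+r'>1$. In the second case $r,r'>d$.

Suppose that the class is continuable. In \eqref{PhiI} take $u=d\tau$ and $\beta=r'\tau-1$, and take $\alpha=0$ in the first case and $\alpha=r\tau-1$ in the second. The resulting triple $p_+$ is regular, so $F_{p_+}\in\cC$. Let $\tau_0$ be a large multiple of $N$. The poles of $F_{p_+}$ do not accumulate at $0$, so $\wt F_{p_+}$ is holomorphic at $\tau_0$.

Among the hyperplanes \eqref{poles}, the only ones through our point at $\tau=\tau_0$ have the form $\gamma-u=n$ with $n\in\Z$. There is at most one for $\beta$ and at most one for $\alpha$, and there is none for $\alpha$ if $r=0$. Note also that all terms of \eqref{Fdef} are positive on the line $\re\tau=\tau_0$.

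If $r=0$, it follows that $F_p=\Phi\wt F_{p_+}+I$ has at most a simple pole at $\tau_0$. This contradicts $F_p\ge1/((1-Q^d)(1-Q^{1-d}))$.

If $r+r'>1$, it follows that $\Delta\Phi$ and $1+\Delta I$ are holomorphic in all four variables near our point. The point lies on a hyperplane $\alpha+\beta=\tau+n$ with $n\in\N_0$. At generic points of this hyperplane $\Phi=0$, and hence $I=F-H=-1/\Delta$ by Lemma \ref{FH}. So both $\Delta\Phi$ and $1+\Delta I$ vanish on it, and $1+\Delta F_p\to0$ as $\tau\to\tau_0$. But $\Delta$ and $F_p$ are positive for $\re\tau=\tau_0$, a contradiction.
\end{proof}

Next we record the one property of mock modular forms that is needed.

\begin{lemma}\label{mock}
If $f$ is a mock modular form of weight $k$, then $f-(-i\tau)^{-k}\wt f_1\in\cB$ for some $f_1\in\cP$. Consequently $\cL$ is contained in the compositum $\cB\wt\cP$.
\end{lemma}

\begin{proof}
Let $f$ be the holomorphic part of $M$, and let $y=\im\tau$. We have $\partial M/\partial\bar\tau=(2y)^{-k}g(-\bar\tau)$, where $g(v)=\sum b_ne(nv)$ is weakly holomorphic. Put
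\[
J_M(\tau):=\int_{-\bar\tau}^{i}\frac{g(v)\,dv}{(-i(v+\tau))^k}=i\sum_nb_nQ^{-n}\int_{2y}^{1-i\tau}e^{-2\pi nx}x^{-k}\,dx.
\]
Compare this term by term with the non-holomorphic part $M-f$. In $M-f-J_M$, the terms with $n>0$ combine to a convergent integral from $i$ to $i\infty$. Each of the finitely many other terms is $Q^{-n}$ times a function of $1-i\tau$ holomorphic in the right half-plane. So $M-f-J_M$ continues holomorphically to $\im\tau>-1$.

The same applies to $M_1:=(-i\tau)^{-k}\wt M$ and its holomorphic part $f_1$. Since $v\mapsto-1/v$ fixes $i$, we have $J_M=(-i\tau)^{-k}\wt J_{M_1}$. This gives the first claim. The second follows because $\cB\wt\cP$ contains $K$ and is closed under differentiation.
\end{proof}

\begin{lemma}\label{disjoint}
The fields $\wt\cP$ and $\cM_+$ are linearly disjoint over $\wt\cC$. The fields $\cB\wt\cP$ and $\cM_+$ are linearly disjoint over $\cB$.
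\end{lemma}

\begin{proof}
For the first claim we apply the tilde and consider $\cP$ and $\cM_-$. Take a shortest relation $\sum m_jf_j=0$ among given elements $f_j\in\cP$, with $m_j\in\cM_-$ and $m_1=1$. If $h$ is a common period of the $f_j$, then $\tau\mapsto\tau-h$ maps $\cM_-$ into itself and yields a second relation. The difference of the two is shorter, hence trivial. So the $m_j$ are periodic and lie in $\cC$.

The second claim follows from $\wt\cC\subset\cB\subset\cM_+$ and the tower property of linear disjointness \cite[Ch.~VIII, Proposition 3.1]{La}.
\end{proof}

\begin{proposition}\label{necessary}
If $p$ is regular, $AB\notin Q^\Z$, and $F_p\in\cL$, then $\bar p$ is balanced.
\end{proposition}

\begin{proof}
By Proposition \ref{noncont}, the functions $1$ and $\wt F_{p_+}$ are linearly independent over $\cM_+$. So the first equality in \eqref{twolaws} is, up to scaling, the only $\cM_+$-linear relation among $F_p$, $\wt F_{p_+}$, and $1$. These three functions lie in $\cB\wt\cP$ by Lemma \ref{mock}. Lemma \ref{disjoint} therefore gives $\Phi_+,I_+\in\cB$. Now all four coefficients in \eqref{twolaws} lie in $\cM_-$, and hence so do
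\[
\wt\rho(p_+,p_-)=\frac{\Phi_-}{\Phi_+}\qquad\text{and}\qquad\wt F_{p_+}-\wt\rho(p_+,p_-)\wt F_{p_-}=\frac{I_--I_+}{\Phi_+}.
\]
Thus $\bar p_+$ is balanced, and so is $\bar p$.
\end{proof}

\section{Balanced classes}
In this section we complete the proof of Theorem \ref{main}. Write $(x,y,v)=(\bar A,\bar B,\bar w)$ and consider the multiset
\[
\cS:=\{-x,\ x+v,\ x-v,\ -y,\ y+v,\ y-v,\ -x-y\}.
\]
Its elements add up to $0$. If $B=0$, we keep only the first three.

We use the following consequence of partial fractions. Suppose that a power series converges in the unit disc and continues meromorphically to a larger disc. If its poles on the unit circle are simple, then its coefficients are bounded. If one of them is multiple, then its $n$th coefficient is not $o(n)$.

\begin{lemma}\label{symmetric}
If the class is balanced, then $\cS=-\cS$.
\end{lemma}

\begin{proof}
For $\xi=(r,s)\in E$ put
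\[
\Pi(\xi):=\prod_{n\in r+\Z,\ n>0}(1-e(s)Q^n).
\]
To a finite multiset in $E$ we attach the odd function $m$, where $m(\xi)$ is the multiplicity of $\xi$ minus that of $-\xi$. Put $\|m\|:=\frac12\sum|m(\xi)|$. Call $m$ \emph{null} if $\prod_\xi\Pi(\gamma\xi)^{m(\xi)}\in\cC$ for all $\gamma\in\SL_2(\Z)$.

For the function attached to $\cS$ and $\gamma=1$, this product equals $\rho(p,p')$ up to a factor in $K^\times$. So this function is null by Lemma \ref{invariant}. For $4\xi\ne0$, let $\delta_\xi$ be attached to the multiset consisting of $\xi+E[2]$ and $-2\xi$. It depends only on $2\xi$, it satisfies $\|\delta_\xi\|=5$, and it is null because $\prod_{t\in E[2]}\Pi(\xi+t)=\Pi(2\xi)$.

We claim that every null $m$ with $\|m\|\le7$ is a sum of functions $\delta_\xi$. Let $m\ne0$, and let $N$ be the largest order of a point in its support. The series
\[
-Q\frac{d}{dQ}\log\prod_\xi\Pi(\xi)^{m(\xi)}=\sum_{n\in\Q_{>0}}\sum_s\sum_{j\ge1}n\,m(n,s)e(js)Q^{jn}
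\]
has at most simple poles on the unit circle, so its coefficients are bounded. For a prime $\ell\equiv1\pmod N$, only $j=1$ and $j=\ell$ contribute to the coefficient of $Q^{\ell/N}$, which equals $\frac{\ell+1}N\sum_sm(1/N,s)e(s)$. So this last sum vanishes. Applying $\SL_2(\Z)$, we obtain
\[
\sum_{j\bmod N}m(\xi+j\xi')\,e(j/N)=0
\]
for every basis $\xi,\xi'$ of $E[N]$ of determinant $1$. By Galois conjugation, the Fourier transform of $j\mapsto m(\xi+j\xi')$ vanishes at every faithful character of $\Z/N\Z$. Every other character is trivial on a subgroup of prime order. Writing $T_t$ for translation by $t$, we conclude that
\begin{equation}\label{cube}
\prod_{\ell\mid N}(1-T_{t_\ell})\,m(\xi)=0
\end{equation}
for every $\xi$ of order $N$ and all choices of $t_\ell\in E[\ell]\setminus\langle\xi\rangle$, where $\ell$ runs over primes.

For $\ell\ge5$ there are at least $20$ choices of $t_\ell$, while the support has at most $14$ points. So we can make the $\ell$-primary part of $\xi+t_\ell$ differ from that of every point of the support. The factors with $\ell\ge5$ may therefore be dropped from \eqref{cube}.

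Put $m_1:=m$ if $N$ is odd and $m_1:=(1-T_{t_2})m$ if $N$ is even. We show that $m_1(\xi)=0$. This is clear if $3\nmid N$. If $3\mid N$, let $X$ be the set of the $8$ or $9$ points of order $N$ in $\xi+E[3]$. Any two of them are linked by at most two admissible steps $t_3$, so $m_1$ is constant on $X$ by \eqref{cube}. If this constant were nonzero, then $\sum|m|\ge8$ on $Y$, where $Y=X$ for odd $N$ and $Y=X\cup(X+t_2)$ for even $N$. Since $\|m\|\le7$, the set $Y$ would meet $-Y$. The equality $-X=X+t_2$ would force $t_2\in\langle\xi\rangle$, so we would have $-X=X$. But an odd function that is constant on such a set vanishes there.

It follows that $N$ is even, and that $m(\xi+t)=m(\xi)$ whenever $\xi$ has order $N$ and $t\in E[2]\setminus\langle\xi\rangle$. For $N\le4$ this gives $m(\xi)=m(-\xi)=0$, so $N\ge6$. Choose $\xi$ of order $N$ with $m(\xi)>0$. Then $m$ is positive at three points of $\xi+E[2]$, so $\|m-\delta_\xi\|<\|m\|$. The claim follows by induction.

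Now write the function attached to $\cS$ as $m=\delta_{\xi_1}+\dots+\delta_{\xi_k}$ with $k$ minimal, so that $2\xi_i\neq-2\xi_j$ for all $i,j$. Any cancellation then pairs some $-2\xi_i$ with a point of $\xi_j+E[2]$, where $j\ne i$. Hence $7\ge\|m\|\ge3k$. If $k=2$, both possible cancellations must occur. This gives $4\xi_1=2\xi_2$ and $4\xi_2=2\xi_1$, whence $2\xi_1=-2\xi_2$, which is excluded. If $k=1$, then $B\ne0$, and $\cS$ consists of $\xi_1+E[2]$, the point $-2\xi_1$, and two points whose sum is in $E[2]$. Adding up gives $4\xi_1=0$, which is also excluded. So $m=0$.
\end{proof}

\begin{lemma}\label{list}
Suppose that $\cS=-\cS$. If $B=0$, then $x\in E[2]$. If $B\ne0$, then $x+y=0$, or $x,y\in E[2]$, or one of the following holds up to $x\leftrightarrow y$ and $v\mapsto-v$, with $t\in E[2]\setminus\langle v\rangle$:
\begin{enumerate}
\item[(i)] $(x,y)=(2v,v)$ and $v$ has order at least $4$;
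\item[(ii)] $(x,y)=(2v,v+t)$ and $v$ has order $4$;
\item[(iii)] $(x,y)=(2v+t,v+t)$ and $v$ has order $6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $[\xi]$ be the odd function attached to $\{\xi\}$. It vanishes exactly when $\xi\in E[2]$. If $B=0$, then $[x]=[x+v]+[x-v]$. Since $v\ne0$, this forces $[x]=0$. If $B\neq0$, then
\[
[x]+[y]+[x+y]=[x+v]+[x-v]+[y+v]+[y-v].
\]
A nonzero term must appear on the other side or cancel on its own side. As there are seven terms, at least one is zero. Assume that $x+y\ne0$ and that $x,y$ are not both in $E[2]$. Then $(x,y)=(2v,v)$ automatically falls under (i).

(1) Let $h:=x+y\in E[2]$, and put $[\xi]':=[\xi]-[\xi+h]$. The equation becomes $[x]'=[x+v]'+[x-v]'$ with $[x]'\ne0$. Two nonzero functions $[\xi]'$ agree up to sign or have disjoint supports. So we may assume that $x-v=t\in E[2]$ and $[x+v]'=[x]'$. The latter means that $x+v=h-x$. Thus $3v=h$, the order of $v$ is $6$, and $(x,y)=(v+t,2v+t)$. This is (i) if $t\in\langle v\rangle$ and (iii) otherwise.

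(2) Let $x\in E[2]$. Then $[y]+[x+y]=[y+v]+[y-v]$. The term $[y]$ must cancel $[x+y]$, so $x=2y\ne0$. The terms on the right then cannot cancel each other, so $y\pm v\in E[2]$. This gives (i) or (ii).

(3) Let none of $x$, $y$, $x+y$ lie in $E[2]$. We may assume that $x=v+t$ with $t\in E[2]$, so that
\[
[v+t]+[y]+[y+v+t]=[2v+t]+[y+v]+[y-v].
\]
Considering $[y]$, we find that $y=2v+t$ or $x=-2y$. In the first case the equation reduces to $[3v]=[3v+t]$ with $3v=x+y\notin E[2]$, so $t=0$. In the second it reads $[-2y]=[t-4y]+[t-y]+[3y+t]$. Since $2y\notin E[2]$, this forces $5y=t$ and then $[y]=[y+t]$. So $t=0$ and $y=2v$. Both cases give (i).
\end{proof}

We are now ready to finish the proof of the main theorem.

\begin{proof}[Proof that (1) implies (3) in Theorem \ref{main}]
Suppose that (1) holds while (T), (P), and (M) all fail. We may assume that $A\neq0$. The triple is regular, and its class is balanced by Proposition \ref{necessary}. By Lemmas \ref{symmetric} and \ref{list} there are four cases to exclude. In each of them Lemma \ref{invariant} lets us choose a convenient representative.

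\smallskip
\noindent(1) Suppose that $x\in E[2]$, and that $B=0$ or $y\in E[2]$. Since (M) fails, we may assume that $x=0$. Take $p=(1,B,w)$ with $B\in\{0,q\}$ and $w=\zeta Q^r$, $0\le r<1$, and take $p'=(1,B,Q/w)$. Then $F_{p'}=F_p$ and $P_{p'}=P_p$, while \eqref{Thetasym} gives $\rho(p,p')=-1$. So $2F_p\in\cC$, contrary to Proposition \ref{noncont}.

\smallskip
\noindent(2) In case (i) take $w=e(1/N)$ with $N\ge4$, and let $p=(w^2,w,w)$ and $p'=(w^{-2},w^{-1},w^{-1})$. Here $P_p=(Q,Qw,Q/w)_\infty\theta(w^2)$, and \eqref{Thetasym} gives $\rho=w^{-4}$. By \eqref{W2} and partial fractions,
\[
(1-w)F_p=\sum_{n\ge0}(-w)^nQ^{n(n+1)/2}\left(\frac1{1-w^3Q^n}+\frac{Q^{n+1}/w}{1-Q^{n+1}/w}\right).
\]
Expanding, we find that for $n\ge1$ the coefficient of $Q^n$ in $w^{3/2}(1-w)(F_p-\rho F_{p'})$ is
\[
c(n)=2\sum_{\substack{jk=2n\\ j+k\text{ odd}}}(-1)^j\cos\frac{\pi(3k-j)}N.
\]
We have $c(1)=4\sin(2\pi/N)\sin(3\pi/N)\ne0$. If $n$ is a product of $\kappa$ distinct primes congruent to $1$ modulo $2N$, then $c(n)=2^\kappa c(1)$. So $c(n)$ is unbounded but $o(n)$, and the series is not in $\cC$.

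\smallskip
\noindent(3) The pairs $(v,t)$ in case (ii) form a single orbit under $\SL_2(\Z/4\Z)$. Take $p=(-1,-i,iq)$ and $p'=(-1,i,-iq)$. Then $\rho$ is constant, and \eqref{W2} collapses to
\begin{equation}\label{partial}
F_p=\frac1{1-i}\sum_{n\ge0}i^nQ^{n(n+1)/2},\qquad F_{p'}=\frac1{1+i}\sum_{n\ge0}(-i)^nQ^{n(n+1)/2}.
\end{equation}
The coefficient of $Q^{n(n+1)/2}$ in $F_p-\rho F_{p'}$ is periodic in $n$ and not identically zero. By Fabry's gap theorem, the series is not in $\cC$.

\smallskip
\noindent(4) The pairs $(v,t)$ in case (iii) form a single orbit under $\SL_2(\Z/6\Z)$. With $\omega:=e(1/3)$, take $p=(-\omega,-\omega^2q,\omega q)$, and let $p'$ be obtained by $\omega\mapsto\omega^2$. Both products $P$ equal $(-q^3;q^3)_\infty/(q;q^2)_\infty$, so $\rho=\omega^2$. By \eqref{W2},
\[
qF_p=\sum_{n\ge0}\frac{(-q^3;q^6)_n}{(q^3;q^6)_{n+1}}(1+\omega q^{4n+2})\,\omega^{2n}q^{(n+1)^2}=U+\omega V
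\]
with $U,V\in\Z[[q]]$. Hence $q(F_p-\rho F_{p'})=(1-\omega^2)U$. Modulo $2$ we have
\[
qF_p\equiv\sum_{n\ge0}\frac{(1+\omega q^{4n+2})\,\omega^{2n}q^{(n+1)^2}}{1-q^{6n+3}}
=\sum_{k\equiv j-1\,(3)}\omega^{j-1}q^{\frac{jk+1}4}+\sum_{k\equiv j+1\,(3)}\omega^{j}q^{\frac{jk+1}4},
\]
where both sums run over $0<j<k$ with $jk\equiv3\pmod4$. A term has coefficient $\omega$ exactly when $3\nmid jk$. So the coefficient of $q^n$ in $U$ is congruent modulo $2$ to the number of factorizations $4n-1=jk$, $j<k$, in which exactly one factor is divisible by $3$. This number is odd if and only if $4n-1$ is three times a square. In particular, the coefficients of $U$ are not eventually periodic modulo $2$.

On the other hand, a series in $\Z[[q]]$ that is meromorphic in a disc of radius greater than $1$ is rational, by Borel's theorem. By Fatou's lemma its denominator can be taken in $1+q\Z[q]$, so its coefficients are eventually periodic modulo $2$. Hence $U\notin\cC$, and the proof is complete.
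\end{proof}

\section{The five pairs and the rank moments}
In this section we prove Theorem \ref{strict} and Corollary \ref{moments}.

\begin{proof}[Proof of Theorem \ref{strict}]
By Theorem \ref{main} we may assume that (M) holds, and by $(*)$ that $a\ne0$. Choose $a_0,b_0\in\{0,\pm1,1/q\}$ congruent to $a,b$ modulo $q^{2\Z}$. Lemma \ref{contig} gives
\[
N^o(a,b;z;q)-h(a,b)\,N^o(a_0,b_0;z;q)\in K.
\]
Here $h(a_0,b_0)=1$, and by \eqref{recA},
\begin{equation}\label{hrec}
\frac{h(q^2a,b)}{h(a,b)}=\frac{(1+aq)(1-abq^2)}{(1+azq^2)(1+aq^2/z)},
\end{equation}
with a similar relation in $b$.

We claim that the property in the theorem holds if and only if $h$ is a monomial. Sufficiency follows from $(*)$. For necessity, note that $N^o(a_0,b_0;z;q)\notin\cC$ by Proposition \ref{noncont}. So suppose that $g-Rf\in K$, where $R\in K^\times$, the forms $f$ and $g$ are mock modular of weights $k$ and $l$, and $f\notin\cC$. Lemma \ref{mock} gives $\wt g_1-R(-i\tau)^{l-k}\wt f_1\in\cB$ with $\wt f_1\notin\cM_+$. By Lemma \ref{disjoint}, $R(-i\tau)^{l-k}$ is periodic in $-1/\tau$. It is also asymptotic to a multiple of a power of $\tau$ as $\tau\to0$, so it is constant. Hence $k=l$ and $R$ is constant. This proves the claim.

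Let $\deg h$ be the number of zeros minus the number of poles of $h$ in $q\in\C^\times$. Write $a=\pm q^m$, and if $b\neq0$ write $b=\pm q^n$ and $s=m+n\ge-1$. Let $\epsilon(m)\in\{0,1\}$ be the parity of $m$, and put $D(m):=-\sgn(m)(m^2+4m+3\epsilon(m))$. Induction with \eqref{hrec} gives
\[
4\deg h=\begin{cases}D(m)&\text{if }b=0,\\ D(m)+D(n)+s^2+2s+\epsilon(s)&\text{if }b\ne0.\end{cases}
\]
A monomial has degree $0$.

(1) If $b=0$, this forces $m\in\{0,-1,-3,-4\}$. For $m=-3$ and $m=-4$, the function $h$ is a monomial times
\[
\frac{(1+zq)(1+q/z)}{1+q^2}\qquad\text{and}\qquad\frac{(1\pm zq^2)(1\pm q^2/z)}{(1\pm q)(1\pm q^3)},
\]
respectively. The first is constant exactly when $z=\pm i$, and the second never is.

(2) If $m\ge0>n$, then
\[
4\deg h=2(n-1)s+8n+3\epsilon(n)-3\epsilon(m)+\epsilon(s)\le6n+6.
\]
Equality requires $s=-1$, so $\deg h=0$ only for $(m,n)=(0,-1)$. The case $n\ge0>m$ is symmetric.

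(3) If $m,n\ge0$, then they are not both odd, and $\deg h=0$ means that $(m-1)(n-1)=1+\epsilon(s)$. Up to order, $(m,n)$ is then $(0,0)$, $(2,2)$, or $(2,3)$. In the last two cases \eqref{hrec} shows that $h$ takes opposite nonzero values at $q=0$ and $q=\infty$, so it is not a monomial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{moments}]
By \eqref{mom}, the series $\mathcal N^o_{2k}(a,b;q)$ span the same space as the Taylor coefficients of $N^o(a,b;z;q)$ at $z=1$. If $a$ or $b$ lies in $\{-q,-q^3,\dots\}$, then $N^o(a,b;z;q)\in K(z)$. In cases (P) and (M), equations \eqref{recA} and \eqref{ABQ} express $N^o(a,b;z;q)$ as a $K(z)$-linear combination of $1$ and one further function. That function is a theta quotient or, up to \eqref{sym}, one of the series for the pairs \eqref{five}. Up to powers of $q$, its Taylor coefficients are quasimodular in the first case and quasimock modular in the second \cite[Theorems 1.5 and 1.7]{ABL}.

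Conversely, suppose that all the series lie in $\cL$ and that $a,b\notin\{-q,-q^3,\dots\}$. By \eqref{recA}, we have $N^o(q^{2i}a,q^{2j}b;1;q)\in\cL$ for all $i,j\ge0$. Take $i=0$ if $a\in-q^{2\Z+1}$ and take $i$ large otherwise, and choose $j$ in the same way. Then (T) fails, so Theorem \ref{main} gives (P) or (M).
\end{proof}

\section{Conclusion}
The four cases excluded at the end of Section 6 come close to being modular, since for them the product $P$ is a modular form up to a factor in $K$. They lead to divisor sums and to partial theta functions such as \eqref{partial}, and the associated odd Durfee symbols may well have interesting combinatorics.

Corollary \ref{moments} concerns all the moments at once. We have not determined whether a single series $\mathcal N^o_{2k}(a,b;q)$ with $k\ge1$ can lie in $\cL$ for some other pair $(a,b)$. We expect that it cannot.

\end{document}
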